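\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{prob}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\oo}{\mathcal O}
\newcommand{\xx}{\mathfrak X}
\newcommand{\rr}{\mathscr R}
\newcommand{\mm}{\mathscr M}
\newcommand{\kk}{\mathscr K}
\newcommand{\G}{\mathscr G}
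\newcommand{\N}{\mathscr N}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\sminus}{\smallsetminus}
\newcommand{\hhom}{\mathscr H\!\mathit{om}}
\newcommand{\eext}{\mathscr E\!\mathit{xt}}

\begin{document}

\title{Critical points of master functions, resonance,\\ and a Cohen--Macaulay module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\la$ be a system of weights on a central hyperplane arrangement, resonant in degree $p$. Cohen, Denham, Falk and Varchenko showed that the closed critical set of the corresponding master function has codimension at most $p$, for a class of arrangements that includes the free ones and those of rank three. We prove this for every arrangement and every $p$, in any characteristic. The proof rests on an explicit Cohen--Macaulay module of rank one on the \emph{variety of critical points}. This module has a linear resolution, and its bigraded Hilbert series is determined by the Poincar\'e polynomial of the arrangement.

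Over $\C$, we use vanishing theorems from Hodge theory to construct a Cohen--Macaulay module of rank one for arbitrary polynomials in place of linear forms. This gives such modules on likelihood correspondences and on Rees algebras of Jacobian ideals. It also extends the codimension bound to nonlinear master functions and to translated components of cohomology jump loci.
\end{abstract}

\maketitle

\section{The variety of critical points}

\subsection{Reminder on master functions}\label{remind}
Fix an algebraically closed field $k$ and a $k$-vector space $V$ of dimension $\ell\geq1$. Let $f_1,\dots,f_n\in V^*$ be nonzero, pairwise non-proportional linear forms, and let $\A$ be the arrangement of the hyperplanes $H_i=\ker f_i$. We assume that the $f_i$ span $V^*$. This is harmless, since any central arrangement is the product of such an arrangement and a vector space. We put $f=f_1\cdots f_n$ and $M=V\sminus\bigcup H_i$.

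Let $\om_i=df_i/f_i$ and, for $\la\in k^n$, let $\om_\la=\sum\la_i\om_i$. If $k=\C$, then $\om_\la$ is the logarithmic differential of the \emph{master function} $\prod f_i^{\la_i}$, and its zeros are the critical points of that function. We put
$$\Sigma=\{(x,\la)\in M\times k^n\mid \om_\la(x)=0\}.$$
The $\om_i$ span each cotangent space of $M$, so $\Sigma$ is a vector bundle of rank $n-\ell$ on $M$.

\begin{defn}[\cite{CDFV}]
The \emph{variety of critical points} $\xx$ is the closure of $\Sigma$ in $V\times k^n$. The \emph{closed critical set} of $\la$ is the fiber $\xx_\la=\{x\in V\mid (x,\la)\in\xx\}$.
\end{defn}

Thus $\xx$ is irreducible of dimension $n$, and $\xx_\la\cap M$ is the zero set of $\om_\la$.

For $I=\{i_1<\dots<i_p\}$, write $\om_I=\om_{i_1}\wedge\dots\wedge\om_{i_p}$ and $f_I=\prod_{i\in I}f_i$. We call $I$ a \emph{basis} if $(f_i)_{i\in I}$ is a basis of $V^*$. Let $A^p$ be the $k$-span of the forms $\om_I$ with $|I|=p$, and put $b_p=\dim A^p$. The algebra $A=\bigoplus A^p$ is the Orlik--Solomon algebra of $\A$ with coefficients in $k$, see \cite[\S3.5]{OT1}. Multiplication by $\om_\la$ makes it a complex. One says that $\la$ is \emph{resonant in degree $p$} if $H^p(A,\om_\la)\neq0$.

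For $k=\C$ and general weights with sum zero, the critical points in the projectivized complement are isolated and nondegenerate \cite{Va1}, \cite{OT2}. In examples coming from the Bethe ansatz, special weights produce critical sets of positive dimension \cite{SV}, \cite{MV}. Cohen, Denham, Falk and Varchenko related this phenomenon to resonance, and studied the following question.

\begin{prob}\label{problem}
Let $\la$ be resonant in degree $p$. Does $\xx_\la$ have a component of codimension at most $p$ in $V$?
\end{prob}

In \cite{CDFV} the answer is shown to be positive for a class of tame arrangements containing all free arrangements and all arrangements of rank three. As far as we know, the general case has remained open. We settle it in Theorem \ref{main}.

\begin{ex}
Let $(f_1,f_2,f_3)=(x,y,x+y)$ on $k^2$. Then $\xx$ is given by the equations $\la_1+\la_2+\la_3=0$ and $\la_1y=\la_2x$. Any $\la\neq0$ with sum zero is resonant in degree $1$, and $\xx_\la$ is a line. Products of this arrangement show that the bound in Problem \ref{problem} cannot be improved, for any $p$. For $\la=(1,-1,0)$ we have $\xx_\la=H_3$, while $\om_\la$ has no zeros on $M$. So one cannot replace $\xx$ by $\Sigma$.
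\end{ex}

\subsection{A module of logarithmic forms}
Let $s=(s_1,\dots,s_n)$ be the coordinates on $k^n$. The ring $S=k[V]\otimes k[s]$ is bigraded, with $V^*$ in degree $(1,0)$ and $s_i$ in degree $(0,1)$.

Let $E^p=k[V]\cdot A^p$ be the $k[V]$-module of rational $p$-forms generated by $A^p$. It is graded by the action of dilations, and its component of degree zero is $A^p$. We put $\om=\sum s_i\om_i$ and define
$$\rr:=E^\ell[s]\big/\,\om\wedge E^{\ell-1}[s].$$
This is a bigraded $S$-module, generated by $A^\ell$ in degree $(0,0)$. Let $\rr_i=\bigoplus_j\rr_{i,j}$. Then $\rr=\bigoplus_i\rr_i$ as a $k[s]$-module, and
\begin{equation}\label{R0}
\rr_0=A^\ell[s]\big/\,\om\wedge A^{\ell-1}[s].
\end{equation}
The module $\rr_0$ was introduced by Eisenbud, Popescu and Yuzvinsky \cite{EPY}. They showed that $(A^\bullet[s],\om\wedge)$ is a free resolution of it, see Lemma \ref{aomoto} below.

\begin{thm}\label{ulrich}
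\textup{(i)} The $S$-module $\rr$ is Cohen--Macaulay of dimension $n$. With respect to total degree, it has a linear free resolution of length $\ell$.

\textup{(ii)} The module $\rr$ is isomorphic to the $k[\xx]$-submodule of $k[\Sigma]$ generated by the functions $1/f_B$, where $B$ runs over all bases.
\end{thm}

In other words, $\rr$ is an Ulrich module of rank one on $\xx$. The theorem will be proved in \S\ref{secR}.

\subsection{Bigraded Hilbert series}
The Hilbert series of $\rr$ depends only on the numbers $b_p$.

\begin{cor}\label{hilb}
We have
$$\sum_{i,j\geq0}\dim\rr_{i,j}\ q^it^j\ =\ \frac1{(1-t)^n}\ \sum_{p=0}^{\ell}\ b_p\Big(\frac{q-t}{1-q}\Big)^{\ell-p}.$$
\end{cor}

\begin{proof}
Write the left side as $K(q,t)/\big((1-q)^\ell(1-t)^n\big)$. By Theorem \ref{ulrich}(i), $K$ is a polynomial of total degree at most $\ell$. The support of $\rr$ has codimension $\ell$, so $K$ vanishes to order at least $\ell$ at $(1,1)$, see \cite[\S8.5]{MS}. Hence $K$ is a homogeneous polynomial of degree $\ell$ in $1-q$ and $1-t$. Such a polynomial is determined by its restriction to $q=0$. The resolution of $\rr_0$ gives $K(0,t)=\sum b_p(-t)^{\ell-p}$. Therefore $K=\sum b_p(1-q)^p(q-t)^{\ell-p}$.
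\end{proof}

\subsection{A nonlinear analogue}\label{nonlin}
In this subsection $k=\C$, and the letters $f_i$ have a more general meaning. Let $P$ be a smooth variety of dimension $N$, let $X\subset P$ be a closed irreducible subvariety of dimension $m$, and let $f_1,\dots,f_n$ be regular functions on $P$. Our only assumption is that
$$U:=\{x\in X\mid f_1(x)\cdots f_n(x)\neq0\}$$
is nonempty and smooth. As before, we put $\om_\la=\sum\la_i\,df_i/f_i$. Let $\La$ be the closure in $T^*P\times\C^n$ of
$$\La^\circ=\{(x,\xi,\la)\mid x\in U,\ \ \xi|_{T_xU}=\om_\la(x)|_{T_xU}\}.$$
This is an irreducible variety of dimension $N+n$. It goes back to Kashiwara and Kawai \cite{KK}; see also \cite{Gi1}.

\begin{thm}\label{general}
There is a coherent Cohen--Macaulay $\oo_\La$-module $\mm$, with support $\La$, whose restriction to $\La^\circ$ is a line bundle.
\end{thm}

The sheaf $\mm$ will be constructed in \S\ref{secgeom}.

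Suppose that $P=\C^n$ and that the $f_i$ are the coordinates $x_i$. Let $\xx(X)\subset\C^n\times\C^n$ be the closure of the set of pairs $(x,\la)$ such that $x\in U$ and $\om_\la(x)$ vanishes on $T_xU$. This is the affine form of the likelihood correspondence \cite{HS}. The change of variables $\la_i\mapsto\la_i-\xi_ix_i$ gives an isomorphism
\begin{equation}\label{product}
\La\ \cong\ \xx(X)\times\C^n,
\end{equation}
where $\xi$ is the coordinate on the second factor. If $X$ is the image of the linear map $(f_1,\dots,f_n):V\to\C^n$ of \S\ref{remind}, then $\xx(X)=\xx$.

\begin{cor}\label{small}
Each of the following domains has a finitely generated maximal Cohen--Macaulay module of rank one.

\textup{(i)} The coordinate ring of $\xx(X)$, for any irreducible closed $X\subset\C^n$ whose intersection with $(\C^\times)^n$ is nonempty and smooth.

\textup{(ii)} The Rees algebra $\bigoplus_{j\geq0}J^j$ of the Jacobian ideal $J$ of a nonconstant function $g$ on a smooth affine variety, provided $g$ has no nonzero critical values.
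\end{cor}

\begin{proof}
(i) By \eqref{product}, the $n$ equations $\xi=0$ lower the dimension of $\La$ by $n$. Hence they form a regular sequence on $\mm$ at each of their common zeros. The module $\mm/\xi\mm$ has the required properties.

(ii) Take $X=P$, $n=1$ and $f_1=g$. Then $\La$ is the closure of the set of points $(x,\tau\,dg_x,\tau g(x))$, $\tau\in\C$. So $\C[\La]=\C[P][J\tau,g\tau]$. The function $g$ is integral over $J$: along $g^{-1}(0)$ this is \cite[\S7.1]{HuSw}, and elsewhere $J$ is the unit ideal. Thus $\C[\La]$ is a finite birational extension of the Rees algebra, and we restrict scalars.
\end{proof}

The existence of such modules is not automatic. According to \cite{OAI}, a complete normal local domain over $\C$ may have no nonzero finitely generated maximal Cohen--Macaulay module at all.

\subsection{Main results}
We return to the setting of \S\ref{remind}. Write $k_\la=k[s]/(s-\la)$.

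\begin{thm}\label{main}
Let $\A$ be any arrangement as in \S\ref{remind}, and let $\la\in k^n$.

\textup{(i)} If $\xx_\la$ is empty, then $\Tor_i^{k[s]}(\rr,k_\la)=0$ for all $i$. Otherwise
$$\dim\xx_\la=\max\{i\mid \Tor_i^{k[s]}(\rr,k_\la)\neq0\}.$$

\textup{(ii)} If $\la$ is resonant in degree $p$, then $\xx_\la$ has a component of codimension at most $p$ in $V$.
\end{thm}

\begin{proof}
By Theorem \ref{ulrich}, $\rr$ is Cohen--Macaulay, with irreducible support $\xx$ of dimension $n$. Part (i) is Lemma \ref{depth}, applied to the $n$ elements $s_i-\la_i$. By \eqref{R0} and Lemma \ref{aomoto}, we have
$$H^p(A,\om_\la)=\Tor^{k[s]}_{\ell-p}(\rr_0,k_\la).$$
This is a direct summand of $\Tor^{k[s]}_{\ell-p}(\rr,k_\la)$, so (ii) follows from (i).
\end{proof}

The theorem has a consequence in which no closure appears. By a \emph{flat} we mean an intersection $L$ of some of the $H_i$, with $L=V$ allowed. Let $L^\circ$ be the complement in $L$ of the hyperplanes that do not contain $L$.

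\begin{cor}
If $\la$ is resonant in degree $p$, then there is a flat $L$ such that $\sum_{H_i\supset L}\la_i=0$, and such that the restriction of the form $\sum_{H_i\not\supset L}\la_i\om_i$ to $L^\circ$ has a zero set of dimension at least $\ell-p$.
\end{cor}

\begin{proof}
Choose $L$ with $\dim(\xx_\la\cap L^\circ)\geq\ell-p$, and let $x\in\xx_\la\cap L^\circ$. For $(y,s)\in\Sigma$, evaluate $\om_s(y)$ on a vector $v\in L$ and on the vector $y-x$. This gives
$$\sum_{H_i\not\supset L}s_i\frac{f_i(v)}{f_i(y)}=0,\qquad
\sum_{H_i\supset L}s_i+\sum_{H_i\not\supset L}s_i\frac{f_i(y)-f_i(x)}{f_i(y)}=0.$$
Both left sides are regular near $(y,s)=(x,\la)$, so both vanish there.
\end{proof}

Next, consider the setting of \S\ref{nonlin}. We put
$$C_\la=\{x\in X\mid (x,0,\la)\in\La\}.$$
Then $C_\la\cap U$ is the critical set of $\prod f_i^{\la_i}$ on $U$. In the situation of \eqref{product}, $C_\la$ is the fiber of $\xx(X)$ over $\la$. For $a\in\C^n$, let $\mathcal L_a$ be the local system on $U$ of horizontal sections of the connection $d+\om_a$.

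\begin{thm}\label{twisted}
Assume that $P=\C^N$, that $X$ is a cone, and that the $f_i$ are homogeneous. Let $a,\la\in\C^n$. If $H^p(U,\mathcal L_{a+t\la})\neq0$ for uncountably many $t\in\C$, then $C_\la$ has a component of codimension at most $p$ in $X$.
\end{thm}

This will be proved in \S\ref{sectwisted}.

\begin{rem}
For a complex arrangement and small $t\neq0$, one has $H^p(M,\mathcal L_{t\la})\cong H^p(A,\om_\la)$ by \cite{ESV}. So the case $a=0$ of Theorem \ref{twisted} gives a second proof of Theorem \ref{main}(ii) over $\C$. For general $a$, the theorem also covers directions $\la$ of components of the cohomology jump loci that miss the trivial local system. Such components do occur for arrangements \cite{Su}.
\end{rem}

\section{The module $\rr$}\label{secR}

\subsection{A system of parameters}
Choose $c\in V^*$ that vanishes on no one-dimensional flat, and write $c=\sum c_if_i$. We put $\theta_i=s_i-c_if_i$. Then $S=k[V]\otimes k[\theta]$, and
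\begin{equation}\label{shift}
\om=\sum_i\theta_i\,\om_i+dc.
\end{equation}

\begin{lem}\label{gen}
The natural map $k[\theta]\otimes A^\ell\to\rr$ is surjective.
\end{lem}

\begin{proof}
Let $\rr'$ be the image. It contains the generators of $\rr$, so it suffices to show that $V^*\cdot A^\ell\subset\rr'$. The space $A^\ell$ is spanned by the forms $\om_B$ with $B$ a basis, and the $f_j$ with $j\in B$ span $V^*$. So we need only treat $f_j\om_B$ for $j\in B$.

Put $I=B\sminus\{j\}$. Then $f_j\om_B=\pm df_j\wedge\om_I$. The form $c$ does not vanish on the line $\bigcap_{i\in I}H_i$, so $df_j\wedge\om_I$ is a scalar multiple of $dc\wedge\om_I$. By \eqref{shift}, in $\rr$ we have
$$dc\wedge\om_I=-\sum_i\theta_i\ \om_i\wedge\om_I\ \in\ \rr'.\qedhere$$
\end{proof}

\subsection{Counting critical points}
Let $T\subset k[M]$ be the subalgebra generated by the functions $z_i=1/f_i$, graded by $\deg z_i=1$. It is a domain of dimension $\ell$, and inverting $z_1\cdots z_n$ in it gives $k[M]$.

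Proudfoot and Speyer \cite{PS} proved that, over any field, $T$ degenerates flatly to the Stanley--Reisner ring of the broken circuit complex of $\A$. The facets of that complex index a basis of $A^\ell$, see \cite[Ch.~3]{OT1}. Therefore the multiplicity of $T$ equals $b_\ell$.

Call $\tau\in k^n$ \emph{generic} if $\sum_{i\in F}\tau_i\neq0$ for every nonempty set of indices $F$.

\begin{lem}\label{count}
For generic $\tau$, the zero scheme of the form $\om_\tau+dc$ on $M$ is finite, of length at least $b_\ell$.
\end{lem}

\begin{proof}
We first describe a closed point $z=(z_i)$ of $\Spec T\subset k^n$. Put $F=\{i\mid z_i\neq0\}$. A minimal linear dependence $\sum_{i\in C}a_if_i=0$ gives a relation
$$\sum_{i\in C}a_i\prod_{j\in C\sminus\{i\}}z_j=0$$
in $T$. This shows that $C\sminus F$ cannot consist of exactly one element. It also shows that $\sum_{i\in C} a_i/z_i=0$ whenever $C\subset F$. Minimal dependences span all linear dependences, so we conclude:
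\begin{itemize}
\item[(a)] if $f_j$ lies in the span of $(f_i)_{i\in F}$, then $j\in F$;
\item[(b)] there is $x\in V$ with $f_i(x)=1/z_i$ for all $i\in F$.
\end{itemize}

Consider the map
$$\phi:\Spec T\to V^*,\qquad z\mapsto\sum_i\tau_iz_if_i.$$
If $\phi(z)=0$, then evaluation at the vector $x$ of (b) gives $\sum_{i\in F}\tau_i=0$, so $z=0$. Hence $\phi$ is given by a linear system of parameters of $T$. It is therefore finite of degree $b_\ell$, and each of its fibers has length at least $b_\ell$.

Now let $\phi(z)=-c$. Then $c$ lies in the span of $(f_i)_{i\in F}$. If this span were proper, $c$ would vanish on a one-dimensional flat. So the span is $V^*$, and (a) shows that all $z_i$ are nonzero. Thus the fiber $\phi^{-1}(-c)$ lies in the open subset $M\subset\Spec T$, where it is the zero scheme of $\om_\tau+dc$.
\end{proof}

\subsection{Proof of Theorem \ref{ulrich}}
The module $E^p[1/f]$ consists of all regular $p$-forms on $M$. Hence $\rr[1/f]=k[\Sigma]\,dx$, where $dx$ is a constant volume form on $V$. Consider the $k[\theta]$-linear maps
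\begin{equation}\label{chain}
k[\theta]\otimes A^\ell\ \longrightarrow\ \rr\ \longrightarrow\ \rr[1/f].
\end{equation}
Reduce them modulo the ideal $(\theta-\tau)$, with $\tau$ generic. The first map remains surjective, by Lemma \ref{gen}. So the middle term becomes finite dimensional. The second map is then surjective too, being a localization of a module of finite length. By \eqref{shift} and Lemma \ref{count}, the last term has dimension at least $b_\ell=\dim A^\ell$. Therefore the reduced composite is bijective.

It follows that an element in the kernel of the composite \eqref{chain} vanishes at every generic $\tau$, hence is zero. So the first map in \eqref{chain} is bijective and the second is injective. Since $\om_B$ is a nonzero multiple of $dx/f_B$, this proves (ii).

We have also shown that $\rr$ is a free $k[\theta]$-module with a basis in degree zero. Hence it is Cohen--Macaulay of dimension $n$. Coordinates $x_1,\dots,x_\ell$ on $V$ act on $\rr$ by commuting matrices $X_1,\dots,X_\ell$, whose entries are linear forms in $\theta$. The Koszul complex of the operators $x_j-X_j$ on $S\otimes A^\ell$ is a linear free resolution of $\rr$, of length $\ell$. This proves (i).\qed

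\section{Relation to work of Cohen, Denham, Falk and Varchenko}

\subsection{}
The approach of \cite{CDFV} uses the modules of all logarithmic forms along $\A$, in the sense of K.~Saito. Tameness is a bound on the projective dimensions of these modules. Under that hypothesis, $\xx$ is shown there to be Cohen--Macaulay, and the codimension of $\xx_\la$ is read off from a complex of logarithmic forms. One must then compare this complex with $(A,\om_\la)$. In Theorem \ref{main} the module $\rr$ takes the place of $k[\xx]$. It is Cohen--Macaulay for every arrangement, and the comparison is immediate because $\rr_0$ is a direct summand.

Bounds for the zero locus of a one-form in terms of cohomology go back to Green and Lazarsfeld \cite{GL}. Logarithmic versions are due to Dimca \cite{Di} and to Budur, Wang and Yoon \cite{BWY}. A bound on a normal crossing model does not by itself answer Problem \ref{problem}, since components of the zero locus may be contracted by the map to $V$.

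The ingredients of \S\ref{secR} also have precedents. The relation between $A^\ell$ and functions on a finite critical set is studied by Varchenko \cite{Va2}. Critical points appear as linear sections of $\Spec T$ in \cite{SSV}, and Kummer and Vinzant \cite{KV} construct an Ulrich sheaf of rank one on $\operatorname{Proj}T$. The polynomial $K$ in the proof of Corollary \ref{hilb} is the bidegree of $\xx$, which was computed in \cite{DGS} and \cite{Hu}.

\subsection{The normalization of $\xx$}
One might hope to use the normalization of $k[\xx]$ in place of $\rr$. This fails already in rank three.

\begin{prop}
Let $\A$ be the arrangement $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$ in $\C^3$. Then the normalization of $\xx$ is not Cohen--Macaulay.
\end{prop}

\begin{proof}
The nine lines in $\PP^2$ meet in twelve triple points. Let $Y$ be the blow-up of these points, with exceptional curves $D_1,\dots,D_{12}$. Let $W=\{u\in\C^9\mid\sum u_if_i=0\}$, a space of dimension $6$. Let $u^j\in W$ be the relation among the three lines through the $j$th point.

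The map $W\otimes\oo_Y(-1)\to\oo_Y^9$, $u\otimes v\mapsto(u_if_i(v))$, is injective on fibers away from the $D_j$. Along $D_j$ its kernel is spanned by $u^j$, whose image vanishes to order one. Divide that image by an equation of $D_j$. Along $D_j$, the result is a nonzero vector supported on the three indices at which the images of all elements of $W$ vanish. So the saturation $\N$ of the image is a subbundle of rank $6$, and there is an exact sequence
\begin{equation}\label{elem}
0\to\N^*\to W^*\otimes\oo_Y(1)\to\textstyle\bigoplus_j\oo_{D_j}\to0.
\end{equation}
The total space $\wt\xx$ of $\oo_Y(-1)\oplus\N$ maps properly and birationally onto $\xx$. Let $\rho$ be the induced map to the normalization, which has dimension $9$.

The complement of the nine lines has Euler characteristic $9$. By \cite{OT2}, the total space of $\N$ therefore maps generically finitely onto the hyperplane $\sum s_i=0$. In particular $h^0(\N^*)\geq8$, and \eqref{elem} gives $h^1(\N^*)\geq12-18+8>0$. Hence $R^1\rho_*\oo_{\wt\xx}\neq0$.

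Each $\Sym^j\N^*$ is a quotient of a trivial bundle, so it has no higher direct images under $Y\to\PP^2$. Thus $R^1\rho_*\oo_{\wt\xx}$ is supported over $0\in V$. There the fibers of positive dimension lie over a set of dimension at most $6$, by generic finiteness.

Let $\eta$ be a generic point of the support of $R^1\rho_*\oo_{\wt\xx}$. It has codimension at least $3$. Grauert--Riemenschneider vanishing and local duality give $\HH^1_\eta(R\rho_*\oo_{\wt\xx})=0$. So the nonzero group $H^0_\eta(R^1\rho_*\oo_{\wt\xx})$ embeds in $H^2_\eta(\rho_*\oo_{\wt\xx})$. The normalization thus has depth $2$ at $\eta$.
\end{proof}

\section{Geometric construction of the sheaf $\mm$}\label{secgeom}

We use the notation of \S\ref{nonlin}. The sheaf $\mm$ will be the direct image of a Koszul complex on a resolution. The technique of combining a Hodge-theoretic vanishing theorem for such a direct image with Grothendieck duality was used by Ginzburg \cite[\S1.6]{Gi2} for the isospectral commuting variety. It is a counterpart of M.~Saito's theorem that the associated graded of a Hodge module is Cohen--Macaulay \cite{Sa1}.

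\subsection{Local vanishing}
Choose a projective morphism $\pi:Y\to X$, with $Y$ smooth, that is an isomorphism over $U$ and such that $D=Y\sminus U$ is a divisor with simple normal crossings. Write $\Omega^p=\Omega^p_Y(\log D)$.

\begin{thm}\label{vanish}
For $p+q>m$, one has $R^q\pi_*\Omega^p=0$ and $R^q\pi_*\big(\Omega^p(-D)\big)=0$.
\end{thm}

The second statement is Steenbrink's theorem \cite{St}. The first uses that $X\sminus U$ is the support of a Cartier divisor. It is due to M.~Saito \cite{Sa2}; see also \cite[\S32]{MP}. Both reflect the fact that the two extensions of the constant Hodge module along the affine embedding $U\hookrightarrow P$ are single mixed Hodge modules, whose graded de Rham complexes lie in nonpositive degrees.

\subsection{A Koszul complex}
Put $Q=T^*P\times\C^n$ and $\wt Q=Y\times_PQ$. The projection $\kappa:\wt Q\to Y$ is a vector bundle of rank $N+n$, and the projection $\rho:\wt Q\to Q$ is proper. Each $df_i/f_i$ is a section of $\Omega^1$, so we get a section $\sigma$ of $\kappa^*\Omega^1$ by setting
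$$\sigma(y,\xi,\la)=\om_\la(y)-\pi^*\xi.$$
We define a complex in degrees $-m,\dots,0$ by
$$\kk=\big[\ \kappa^*\Omega^0\xrightarrow{\ \sigma\wedge\ }\kappa^*\Omega^1\xrightarrow{\ \sigma\wedge\ }\cdots\xrightarrow{\ \sigma\wedge\ }\kappa^*\Omega^m\ \big].$$
Write $K$ for canonical bundles, and put $\kk'=\kk\otimes\kappa^*\big(\oo_Y(-D)\otimes\pi^*K_P^{-1}\big)$.

\begin{lem}\label{dual}
\textup{(i)} The complexes $R\rho_*\kk$ and $R\rho_*\kk'$ have no cohomology in positive degrees.

\textup{(ii)} There is an isomorphism $R\rho_*\kk'\cong R\hhom(R\rho_*\kk,\oo_Q)[N]$.
\end{lem}

\begin{proof}
By flat base change, $R^q\rho_*\kappa^*\Omega^p$ is the pullback of $R^q\pi_*\Omega^p$. It contributes to $R\rho_*\kk$ in degree $p+q-m$. The same holds for $\kk'$, with $\Omega^p(-D)$ and a twist by a line bundle from $P$. So (i) follows from Theorem \ref{vanish}.

We have $K_{\wt Q}=\kappa^*(K_Y\otimes\pi^*K_P^{-1})$, and the wedge product $\Omega^p\otimes\Omega^{m-p}(-D)\to K_Y$ is a perfect pairing. Hence $\kk'\cong\hhom(\kk,K_{\wt Q})[m]$. The bundle $K_Q$ is trivial, and $\dim Q-\dim\wt Q=N-m$. Grothendieck duality for $\rho$ now gives (ii).
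\end{proof}

\subsection{A dimension estimate}
Let $Z\subset\wt Q$ be the zero set of $\sigma$. The complex $\kk$ is exact away from $Z$. Over $U$, the map $\rho$ identifies $Z$ with $\La^\circ$.

\begin{lem}\label{isotropic}
We have $\dim\rho\big(Z\cap\kappa^{-1}(D)\big)\leq N+n-1$.
\end{lem}

\begin{proof}
Let $D_j$ be the components of $D$. For a nonempty set $J$ of indices, let $D_J^\circ$ be the set of points that lie on $D_j$ exactly for $j\in J$. Let $(y,\xi,\la)\in Z$ with $y\in D_J^\circ$. The covector $\pi^*\xi$ has zero residues, so
\begin{equation}\label{res}
\sum_i\la_i\ord_{D_j}(f_i)=0\qquad\text{for all }j\in J.
\end{equation}
Some $f_i$ vanishes along each $D_j$. So these equations define a proper subspace of $\C^n$.

Fix $\la$ in that subspace. Near $D_J^\circ$ the closed form $\om_\la$ has no poles. Let $\alpha$ be its restriction to $D_J^\circ$. The covectors with zero residues in the fiber of $\Omega^1$ at $y$ form a copy of $T_y^*D_J^\circ$. Thus the equation $\sigma=0$ says that $\pi^*\xi$ restricts to $\alpha(y)$ on $T_yD_J^\circ$.

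Let $Z_{J,\la}$ be the variety of such pairs $(y,\xi)$. On its smooth locus, the pullback of the tautological one-form of $T^*P$ equals the pullback of $\alpha$, which is closed. By generic smoothness, the image of $Z_{J,\la}$ in $T^*P$ is isotropic. It therefore has dimension at most $N$. Since $\la$ varies in a space of dimension at most $n-1$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{general}}\label{pfgeneral}
By Lemma \ref{isotropic}, the complex $R\rho_*\kk$ is supported in codimension at least $N$ in $Q$. Lemmas \ref{dual} and \ref{cm} show that it is a single sheaf
$$\mm:=R\rho_*\kk,$$
and that this sheaf is Cohen--Macaulay of pure dimension $N+n$.

Over $U$, the section $\sigma$ is a surjective map of vector bundles with kernel $\La^\circ$. So there $\kk$ resolves the pullback of $K_U$ to $\La^\circ$, and $\mm$ is that line bundle. By Lemma \ref{isotropic} and purity, the only associated point of $\mm$ is the generic point of $\La$. The ideal of $\La$ annihilates $\mm$ at that point, hence everywhere.\qed

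\section{Completing the proof of Theorem \ref{twisted}}\label{sectwisted}

\subsection{}
Under the hypotheses of the theorem, we may choose $\pi$ to be equivariant for dilations. Subtracting integers from the $a_i$ does not change the local systems, so we may assume that $\operatorname{Re}a_i<0$ for all $i$.

We use Deligne's comparison theorem in the following form, see \cite[II.3.13, II.6.2]{De} and \cite[\S2]{EV}. If no residue of $\om_b$ along a component of $D$ is a positive integer, then
\begin{equation}\label{deligne}
H^p(U,\mathcal L_b)\cong\HH^p\big(Y,(\Omega^\bullet,\,d+\om_b)\big),
\end{equation}
where the right side is algebraic hypercohomology.

For $b=a+t\la$, each residue is an affine function of $t$, with negative real part at $t=0$. So \eqref{deligne} holds for all but countably many $t$.

\begin{lem}\label{limit}
Under the hypotheses of Theorem \ref{twisted}, we have $\HH^p\big(Y,(\Omega^\bullet,\om_\la\wedge)\big)\neq0$.
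\end{lem}

\begin{proof}
Consider the complex $\Omega^\bullet[\epsilon]$ with the $\C[\epsilon]$-linear differential $\epsilon(d+\om_a)+\om_\la$. Let $C$ be its \v Cech complex for a finite cover of $Y$ by $\C^\times$-stable affine open sets. Such a cover exists by Sumihiro's theorem. The forms $df_i/f_i$ are invariant, so $C=\bigoplus_{w\in\mathbb Z}C_w$ is graded by weight.

Each $C_w$ is a bounded complex of free $\C[\epsilon]$-modules. Its cohomology is finitely generated over $\C[\epsilon]$. Indeed, each $H^q(Y,\Omega^r)$ is a finitely generated graded module over $\C[X]$, so its weight spaces are finite dimensional.

Set $\epsilon=1/t$ and rescale forms of degree $r$ by $t^r$. This identifies $C/(\epsilon-1/t)C$ with the \v Cech complex of $(\Omega^\bullet,d+\om_{a+t\la})$. By \eqref{deligne}, its $p$th cohomology is nonzero for uncountably many $t$. So there is a weight $w$ with $H^p\big(C_w/(\epsilon-e)C_w\big)\neq0$ for infinitely many $e\in\C$. For every $e$ there is an exact sequence
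$$0\to H^p(C_w)/(\epsilon-e)\to H^p\big(C_w/(\epsilon-e)C_w\big)\to\ker\big(\epsilon-e\mid H^{p+1}(C_w)\big)\to0.$$
The last term vanishes for all but finitely many $e$. Hence $H^p(C_w)$ has positive rank, and the first term is nonzero for $e=0$.
\end{proof}

\subsection{}
We have $\wt Q=Y\times\C^N\times\C^n$, with coordinates $\xi$ and $s$ on the last two factors. The variety $Q$ is affine, so $R\Gamma(\wt Q,\kk)=\Gamma(Q,\mm)$ by \S\ref{pfgeneral}. Tensor this equality with the Koszul complex of the $N+n$ functions $\xi$ and $s-\la$. The terms of $\kk$ are locally free, so we obtain
$$\HH^p\big(Y,(\Omega^\bullet,\om_\la\wedge)\big)\ \cong\ H_{m-p}\big(\xi,\,s-\la;\ \Gamma(Q,\mm)\big).$$
The left side is nonzero by Lemma \ref{limit}. The module $\Gamma(Q,\mm)$ is Cohen--Macaulay, with irreducible support $\La$ of dimension $N+n$. The functions $\xi$ and $s-\la$ cut out $C_\la$ in $\La$. By Lemma \ref{depth}, the set $C_\la$ is nonempty and $\dim C_\la\geq m-p$.\qed

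\section{Some homological lemmas}

\subsection{}
The first two lemmas are standard.

\begin{lem}\label{depth}
Let $G$ be a finitely generated Cohen--Macaulay module over a polynomial ring, with irreducible support of dimension $r$. Let $g=(g_1,\dots,g_r)$ be elements of the ring. If $G/gG=0$, then all Koszul homology groups $H_i(g;G)$ vanish. Otherwise, the largest $i$ with $H_i(g;G)\neq0$ equals $\dim G/gG$.
\end{lem}

\begin{proof}
The Koszul homology is supported on the support of $G/gG$. Localize at a closed point of that support. There $\dim G=r$, so the grade of $(g)$ on $G$ equals $r-\dim G/gG$, by \cite[Theorem 2.1.2]{BH}. The top nonzero Koszul homology lies in degree $r$ minus the grade, by \cite[Theorem 1.6.17]{BH}. Now take the maximum over all closed points.
\end{proof}

\begin{lem}\label{cm}
Let $Q$ be a smooth variety. Let $\G$ be a bounded complex on $Q$ with coherent cohomology, supported in codimension at least $N$. Put $\G'=R\hhom(\G,\oo_Q)[N]$. If neither $\G$ nor $\G'$ has cohomology in positive degrees, then $\G$ is a sheaf, and it is Cohen--Macaulay of pure codimension $N$.
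\end{lem}

\begin{proof}
A coherent sheaf $\mathscr F$ supported in codimension at least $N$ has $\eext^j(\mathscr F,\oo_Q)=0$ for $j<N$. Since $\G$ lies in nonpositive degrees, it follows that $\G'$ has no cohomology in negative degrees. So $\G'$ is a sheaf. By biduality, so is $\G$. Thus $\eext^j(\G,\oo_Q)=0$ for all $j\neq N$, which is the required property.
\end{proof}

\subsection{}
The last lemma is due to Eisenbud, Popescu and Yuzvinsky \cite{EPY}. We include a proof, since we need it for arrangements over any field.

\begin{lem}\label{aomoto}
In the setting of \S\ref{remind}, the complex $C(\A)=(A^\bullet[s],\om\wedge)$ has no cohomology in degrees less than $\ell$.
\end{lem}

\begin{proof}
We use induction on $n$, starting from the trivial case $\ell=n=0$. Let $\A'$ be obtained by deleting $H_n$, and let $\A''$ be the arrangement induced on $H_n$.

Suppose first that $f_1,\dots,f_{n-1}$ do not span $V^*$. Then $\A$ is the product of $\A''$ and the origin in a line. So $C(\A)$ is the tensor product over $k$ of $C(\A'')$ and the complex $s_n:k[s_n]\to k[s_n]$, and the claim follows.

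Suppose now that they span $V^*$. The residue along $H_n$ gives the exact sequence of deletion and restriction \cite[Ch.~3]{OT1}:
$$0\to A^p(\A')\to A^p(\A)\to A^{p-1}(\A'')\to0.$$
So $C(\A)/s_nC(\A)$ contains $C(\A')$ as a subcomplex. Up to sign and a shift by one, the quotient is obtained from $C(\A'')$ by the base change that sends the variable of a hyperplane $H\in\A''$ to $\sum_{H_i\cap H_n=H}s_i$. These sums are linearly independent, so the base change is flat.

By induction, $H^p\big(C(\A)/s_nC(\A)\big)=0$ for $p<\ell$. Hence $s_n$ acts surjectively on the finitely generated graded module $H^p(C(\A))$. By Nakayama's lemma, this module is zero.
\end{proof}

\end{document}
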